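\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\fb}{\overline f}
\newcommand{\ft}{\widetilde f}
\newcommand{\Bt}{\widetilde B}
\newcommand{\Ct}{\widetilde C}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\title[Multiplicativity over an arbitrary base]{The multiplicativity of fixed point invariants over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

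\begin{document}

\begin{abstract}
Ponto and Shulman factored the Lefschetz number and the Reidemeister trace of a fiber-preserving map through the Reidemeister trace of the base, under a finiteness hypothesis on the base. We remove this hypothesis: if the total space and the fibers are finitely dominated, both factorizations hold over every base, with the trace of the base taken in a completed homology group. Every fixed-point class that survives rationally in the completion has a rational index. We show that all classes of all self-maps survive exactly when the universal cover of the base has bounded rational homology, and we decide the question class by class when that cover has finite rational type.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\colon E\to B$ be a fibration, and let $f\colon E\to E$ and $\fb\colon B\to B$ satisfy $pf=\fb p$. Write $\Lambda=\Lambda^{\fb}B$ for the space of paths $\gamma\colon b\leadsto\fb(b)$. Its components $\Lambda_C$ are indexed by the potential fixed-point classes $C$ of $\fb$, which we simply call \emph{classes}. A path $\gamma\in\Lambda_C$ gives a self-map $f_C$ of the fiber $p^{-1}(b)$: apply $f$, then transport back along $\gamma$. When the base and the fibers are finitely dominated, Ponto and Shulman~\cite{PS} proved that the Lefschetz number and the Reidemeister trace of $f$ are
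\begin{equation}\label{eq:mult}
L(f)=\sum_C\ind_C(\fb)\,L(f_C),\qquad
R(f)=\sum_C\ind_C(\fb)\,i_CR(f_C).
\end{equation}
Here $i_C$ is induced by the inclusion of the fiber, and $\ind_C(\fb)$ is the coefficient of $C$ in $R(\fb)\in H_0(\Lambda)$.

Apart from these coefficients, everything in~\eqref{eq:mult} makes sense as soon as $E$ and the fibers are finitely dominated. This often happens over an infinite base. For instance, a free action of a compact Lie group $G$ on a closed manifold $F$ gives a fiber sequence $F\to F/G\to BG$. Our aim is a multiplicativity theorem with no hypothesis on $B$. The following example shows what it has to accommodate.

\begin{eg}\label{eg:cp}
Consider $S^{2n-1}\to\mathbb{CP}^{n-1}\to\mathbb{CP}^\infty$, and let $f$ raise the homogeneous coordinates to the power $d\ge1$. There is one class $C$, and
\[L(f)=1+d+\dots+d^{n-1},\qquad L(f_C)=1-d^n.\]
If $d>1$, then~\eqref{eq:mult} holds for all $n$ with the coefficient $1/(1-d)$. If $d=1$, then $L(f)=n$ and $L(f_C)=0$, so no coefficient works.
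\end{eg}

Thus $R(\fb)$ cannot in general lie in $H_0(\Lambda)$, even rationally. In \S\ref{sec:completed} we construct, from $B$ and $\fb$ alone, a completion
\[\iota\colon H_0(\Lambda)\to\widehat H_0(\Lambda)\]
and a \textbf{completed Reidemeister trace} $R(\fb)\in\widehat H_0(\Lambda)$. Our hypotheses on $p$, in the language of~\cite{PS}, are as follows.
\begin{itemize}
\item[(L)] $E\to B$ is both fiberwise dualizable and Costenoble--Waner dualizable.
\item[(R)] $S_E$ is Costenoble--Waner dualizable, and so is $S_F$ for every fiber $F$.
\end{itemize}
Condition (R) is just what is used to define $R(f)$ and the $R(f_C)$. It implies (L), and it holds whenever $E$ and the fibers are finitely dominated.

\begin{thm}\label{thm:main}
Let $B$ be any space. Under \textup{(L)} the map $C\mapsto L(f_C)$ extends canonically along $\iota$ to a homomorphism $\widehat L_B(f)$, and under \textup{(R)} the map $C\mapsto i_CR(f_C)$ extends canonically to a homomorphism $\widehat R_B(f)$. The composites
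\begin{gather*}
\Z\xrightarrow{R(\fb)}\widehat H_0(\Lambda)\xrightarrow{\widehat L_B(f)}\Z,\\
\Z\xrightarrow{R(\fb)}\widehat H_0(\Lambda)\xrightarrow{\widehat R_B(f)}H_0(\Lambda^fE)
\end{gather*}
send $1$ to $L(f)$ and to $R(f)$, respectively.
\end{thm}

The hypotheses of the two main theorems of~\cite{PS} imply (L) and (R) respectively, and they make $\iota$ an isomorphism. So those theorems are special cases.

We next ask how much of the numerical formula~\eqref{eq:mult} remains. Take rational coefficients, and call a class $C$ \textbf{regular} if $\iota(C)\neq0$ and \textbf{singular} otherwise. Theorem~\ref{thm:main} expresses $L(f)$ and $R(f)$ as finite sums of contributions from the classes.

\begin{thm}\label{thm:index}
Every regular class $C$ has an index $\ind_C(\fb)\in\Q$, independent of $p$ and $f$, such that its contributions to $L(f)$ and $R(f)$ are $\ind_C(\fb)L(f_C)$ and $\ind_C(\fb)\,i_CR(f_C)$. In particular,~\eqref{eq:mult} holds if all classes are regular. If $C$ is singular, then $L(f_C)=0$ and $i_CR(f_C)=0$ for all $p$ and $f$.
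\end{thm}

Here and below, statements about $L$ assume (L) and statements about $R$ assume (R). The two theorems above are formal. Most of the paper is spent on finding out which classes are regular. The answer is expressed in terms of the universal cover $\Bt$, and no condition on $\pi_1(B)$ appears.

\begin{thm}\label{thm:bounded}
Let $B$ be a connected space that is the base of a nonempty fibration satisfying \textup{(L)}. The following are equivalent.
\begin{enumerate}
\item $H_n(\Bt;\Q)=0$ for all large $n$.
\item The constant local system $\Q_B$ is Costenoble--Waner dualizable.
\item Every class of every self-map of $B$ is regular.
\item The class of constant loops is regular for the identity of $B$.
\end{enumerate}
Hence \textup{(1)} implies~\eqref{eq:mult}, with rational indices, for all maps over $B$.
\end{thm}

When (1) fails, regularity depends on the map, as in Example~\ref{eg:cp}. Let $\A$ be the minimal Sullivan model of $\Bt$. A \emph{cocharacter} is a map of differential graded algebras $a\colon\A\to(\K[t],0)$, where $\K$ is a field of characteristic zero and $|t|=2$. This is the algebraic analogue of a map $\mathbb{CP}^\infty\to\Bt$. We call $a$ \emph{nontrivial} if $a(\A^{>0})\ne0$. Given a class $C$, choose a lift $\ft\colon\Bt\to\Bt$ of $\fb$ such that paths $x\leadsto\ft(x)$ project into $\Lambda_C$, and let $\varphi\colon\A\to\A$ be a model of $\ft$.

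\begin{thm}\label{thm:type}
Let $B$ be a connected space that is the base of a nonempty fibration satisfying \textup{(L)}, and suppose that $\pi_n(B)\otimes\Q$ is finite-dimensional for each $n\ge2$. Then $C$ is singular if and only if $a\varphi$ is homotopic to $a$ for some nontrivial cocharacter $a$. In particular, $C$ is regular if $\ft$ does not have the eigenvalue $1$ on any $\pi_{2n}(\Bt)\otimes\Q$.
\end{thm}

\begin{eg}
Indices can be computed from any convenient fibration. Let $B=BG$ and take $E$ contractible. If $G$ is a compact connected Lie group, then $L(f)=1$ and $L(f_C)=\det(1-\fb_*\mid\pi_*(BG)\otimes\Q)$. So the unique class is regular exactly when this determinant is nonzero, and its index is then the reciprocal. If $G$ is finite, letting $f$ run through the lifts of $\fb$ gives $\ind_C(\fb)=1/|\pi_1(\Lambda_C)|$.
\end{eg}

For finite $G$, formula~\eqref{eq:mult} is the classical averaging formula for a finite regular cover; see~\cite{Jiang,LS}. The connected case is a topological analogue of Behrend's trace formula for classifying stacks~\cite{Behrend}. These are the closest precedents over infinite bases that we know.

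Later work on the theorems of~\cite{PS} has gone in other directions. Lind and Malkiewich~\cite{LM} and Carmeli, Cnossen, Ramzi and Yanovski~\cite{CCRY} develop them into a theory of free loop transfers, valid in families and, in~\cite{CCRY}, with general coefficients. Klein, Malkiewich and Ramzi~\cite{KMR} prove that $\chi(E)=\chi(B)\chi(F)$ for finitely dominated $B$ and $F$. The corresponding statement for Becker--Gottlieb transfers is false~\cite{LMN,NS}. To factor an invariant of $E$ through $B$, the positive results here all require $B$ to be dualizable for the coefficients in use. Theorems~\ref{thm:main}, \ref{thm:index} and~\ref{thm:type} apply to bases that are not dualizable even rationally.

One essential idea below is borrowed. Proposition~\ref{prop:sparse} is a chain-level form of the sparse-chain vanishing theorem in OpenAI's proof of the Bass conjecture~\cite[\S2]{OAI}. That theorem concerns trivial complex coefficients, which are not enough for us, so we give a full proof.

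In \S\ref{sec:duality} we recall parametrized duality and trace. We construct $R(\fb)$ in \S\ref{sec:completed} and prove Theorems~\ref{thm:main} and~\ref{thm:index} in \S\ref{sec:LR} and \S\ref{sec:regular}. The chain-level estimate is in \S\ref{sec:steps}, and we apply it to prove Theorem~\ref{thm:bounded} in \S\ref{sec:bounded} and Theorem~\ref{thm:type} in \S\ref{sec:type}.

\section{Parametrized duality and trace}\label{sec:duality}

The material of this section comes from~\cite{MS,PS,PS2}; we use the formulation in terms of functors, for which see~\cite{CCRY}. Spaces have the homotopy types of CW complexes. Let $k$ be the sphere spectrum, $\Z$ or $\Q$.

Write $\D(X)$ for the $\infty$-category of local systems of $k$-module spectra on $X$, with unit $k_X$. For $N\in\D(X)$ let $C_*(X;N)$ be its colimit, and put $H_0(X;N)=\pi_0C_*(X;N)$. A map $g$ of spaces gives adjoint functors $g_!\dashv g^*\dashv g_*$. Brackets $[-,-]$ denote homotopy classes of maps.

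A local system is fiberwise dualizable when its stalks are dualizable; we write $N^\vee$ for its fiberwise dual. It is Costenoble--Waner dualizable when it is a compact object of $\D(X)$, that is, a retract of an object built from finitely many shifts of the objects $x_!k$, for $x\in X$. From now on we say \emph{compact}. We call $N$ \textbf{bidualizable} if it is both fiberwise dualizable and compact. Thus (L) makes $p_!k_E$ bidualizable, and (R) makes $k_E$ and all $k_F$ compact.

\begin{lem}\label{lem:ideal}
If $N$ is bidualizable and $N'$ is fiberwise dualizable, then $N\otimes N'$ and $N^\vee$ are bidualizable.
\end{lem}
\begin{proof}
Maps out of $N\otimes N'$ into $Z$ are maps out of $N$ into $N'^\vee\otimes Z$, so $N\otimes N'$ is compact. Also $N^\vee$ is a retract of $N^\vee\otimes N\otimes N^\vee$.
\end{proof}

By a \emph{$1$-cell} we mean a $k$-linear colimit-preserving functor $\D(X)\to\D(X')$, or equivalently a local system on $X\times X'$. A $1$-cell $\Phi\colon\D(X)\to\D(X)$ has a \emph{shadow} $\sh\Phi$, the colimit of its restriction to the diagonal, and there are natural equivalences $\sh{TV}\simeq\sh{VT}$. For $g\colon X\to X$, the $1$-cell $g^*(-)\otimes N$ has stalk $C_*(\{x\leadsto g(x')\};k)\otimes N_{x'}$ at $(x,x')$. Therefore
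\begin{equation}\label{eq:shadow}
\sh{g^*(-)\otimes N}\simeq C_*(\Lambda^gX;N),
\end{equation}
naturally in $N$. Here $N$ is pulled back to $\Lambda^gX$ by evaluation at the initial point.

If $Z$ is compact, a map $\alpha\colon Z\to\Phi Z$ has a trace $\tr(\alpha)\in\pi_0\sh\Phi$. For example, the trace of $k_X\simeq g^*k_X$ is the Reidemeister trace $R(g)$; see~\cite[\S5]{PS}. We use the following properties from~\cite[\S7]{PS2}.
\begin{itemize}
\item[(T1)] A transformation $\nu\colon\Phi\to\Phi'$ carries $\tr(\alpha)$ to $\tr(\nu_Z\circ\alpha)$.
\item[(T2)] Let $Z\in\D(X)$ and $Z'\in\D(X')$ be compact, and let $\alpha\colon Z\to TZ'$ and $\beta\colon Z'\to VZ$, where $T$ and $V$ are any $1$-cells. Then $\tr(T\beta\circ\alpha)$ and $\tr(V\alpha\circ\beta)$ correspond under $\sh{TV}\simeq\sh{VT}$.
\end{itemize}

A $1$-cell $W$ is \emph{dualizable} if its right adjoint $W^\star$ is again a $1$-cell. Let $\eta$ and $\varepsilon$ be the unit and counit. The trace of a transformation $h\colon W\Phi\to\Psi W$ is the composite
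\begin{equation}\label{eq:trace}
\sh\Phi\xrightarrow{\eta}\sh{W^\star W\Phi}\xrightarrow{h}\sh{W^\star\Psi W}\simeq\sh{\Psi WW^\star}\xrightarrow{\varepsilon}\sh\Psi .
\end{equation}
These traces are compatible with composition of $1$-cells~\cite[7.5]{PS2}. We write
\[\tau(h)\colon\sh{W^\star W\Phi}\to\sh\Psi\]
for~\eqref{eq:trace} with its first arrow omitted.

\section{The completed Reidemeister trace}\label{sec:completed}

Let $\fb\colon B\to B$ be any self-map of any space. Consider pairs $(N,u)$ with $N\in\D(B)$ bidualizable and $u\colon k_B\to N$. A morphism $(N,u)\to(N',u')$ is a map $g$ in the homotopy category with $gu=u'$. These form an essentially small category, and we put
\[\widehat H_0(\Lambda)=\lim_{(N,u)}H_0(\Lambda;N).\]
The maps $u_*\colon H_0(\Lambda;k)\to H_0(\Lambda;N)$ define $\iota$.

The map $k_B\to\fb^*k_B$ need not have a trace, since $k_B$ need not be compact. However, for each pair $(N,u)$ the map
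\[\fb^*u\otimes1\colon\ N\simeq\fb^*k_B\otimes N\longrightarrow\fb^*N\otimes N\]
has a trace with respect to the $1$-cell $\fb^*(-)\otimes N$. By~\eqref{eq:shadow}, this is an element $R_u\in H_0(\Lambda;N)$.

\begin{lem}\label{lem:compatible}
For any map $g\colon N\to N'$ of bidualizable objects, $g_*R_u=R_{gu}$.
\end{lem}
\begin{proof}
Apply (T2) with $T$ the identity, $V=\fb^*(-)\otimes N'$, $\alpha=g$ and $\beta=\fb^*u\otimes1_{N'}$. On one side, $\beta\circ g=(1\otimes g)\circ(\fb^*u\otimes1_N)$ has trace $g_*R_u$ by (T1). On the other, $Vg\circ\beta=\fb^*(gu)\otimes1_{N'}$ has trace $R_{gu}$.
\end{proof}

\begin{defn}
The \textbf{completed Reidemeister trace} $R(\fb)\in\widehat H_0(\Lambda)$ is the compatible family $(R_u)$.
\end{defn}

If $k_B$ is compact, then $(k_B,1)$ is an initial pair. In that case $\iota$ is an isomorphism and $R(\fb)$ is the usual Reidemeister trace.

The next proposition replaces the composition theorem for traces, on which the proofs in~\cite{PS} rest. Its point is that only the composite $Wk_B$ has to be compact.

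\begin{prop}\label{prop:compose}
Let $W\colon\D(B)\to\D(X)$ be a dualizable $1$-cell with $Wk_B$ compact. Suppose that $W^\star W\simeq-\otimes N$ with unit $-\otimes u$, where $N$ is bidualizable. Then for every $h\colon W\fb^*\to\Psi W$,
\[\tau(h)(R_u)=\tr\bigl(h_{k_B}\colon Wk_B\to\Psi Wk_B\bigr).\]
\end{prop}
\begin{proof}
Put $Z=Wk_B$, so that $N=W^\star Z$ and $u=\eta_{k_B}$. By definition $R_u$ is the trace of $W^\star W\fb^*(u)\colon N\to W^\star W\fb^*N$. We follow it through the three arrows of $\tau(h)$.

By (T1) and the naturality of $h$, its image in $\pi_0\sh{W^\star\Psi W}$ is the trace of $W^\star\alpha$, where
\[\alpha=\Psi W(u)\circ h_{k_B}\colon Z\to\Psi WN.\]
Next apply (T2) with $T=\Psi W$, $V=W^\star$ and $\beta$ the identity $N\to W^\star Z$. It shows that the image in $\pi_0\sh{\Psi WW^\star}$ is the trace of $\alpha\colon Z\to\Psi WW^\star Z$. Finally, by (T1), the image in $\pi_0\sh\Psi$ is the trace of $\Psi(\varepsilon_Z\circ Wu)\circ h_{k_B}$. This map is $h_{k_B}$ by a triangle identity.
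\end{proof}

\section{Lefschetz number and Reidemeister trace}\label{sec:LR}

Put $M=p_!k_E$. We apply Proposition~\ref{prop:compose} to two $1$-cells. The argument works for each choice of $k$, and $k=\Z$ gives the statement in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (L), so that $M$ is bidualizable. Take $W=-\otimes M$. Then $W^\star=-\otimes M^\vee$, the object $N=M\otimes M^\vee$ is bidualizable by Lemma~\ref{lem:ideal}, and $u$ is the coevaluation. The map $f$ induces $\phi\colon M\to\fb^*M$, and hence $h=1\otimes\phi\colon W\fb^*\to\fb^*W$. Define $\widehat L_B(f)$ to be
\[\widehat H_0(\Lambda)\to H_0(\Lambda;N)\xrightarrow{\tau(h)}H_0(\Lambda;k)\to\pi_0k.\]
The last arrow is the augmentation. Writing $r\colon B\to\star$, it is the trace of the canonical map $r_!\fb^*\to r_!$; see the last theorem of~\cite[\S5]{PS}. By Proposition~\ref{prop:compose} and composition of traces, $\widehat L_B(f)(R(\fb))$ is the trace of $r_!M\to r_!\fb^*M\to r_!M$. This is the endomorphism of $C_*(E;k)$ induced by $f$, so its trace is $L(f)$.

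Now assume (R), and take $W=p^*$ and $W^\star=p_*$. The stalk of $p_*Z$ at a point with fiber $F$ is the spectrum of maps $k_F\to Z|_F$. Since $k_F$ is compact, $p_*$ is a $1$-cell. We have $p_*p^*\simeq-\otimes M^\vee$, with $u$ dual to the counit $M\to k_B$, and $N=M^\vee$ is bidualizable by Lemma~\ref{lem:ideal}. Let $h\colon p^*\fb^*\simeq f^*p^*$ be the evident equivalence, and define $\widehat R_B(f)$ to be
\[\widehat H_0(\Lambda)\to H_0(\Lambda;N)\xrightarrow{\tau(h)}H_0(\Lambda^fE;k).\]
By Proposition~\ref{prop:compose} it sends $R(\fb)$ to the trace of $k_E\simeq f^*k_E$, which is $R(f)$.

In both cases $\tau(h)\circ u_*=\tr(h)$ by~\eqref{eq:trace}. So $\widehat L_B(f)\circ\iota$ and $\widehat R_B(f)\circ\iota$ are the traces attached to the dualizable $1$-cells $r_!(-\otimes M)$ and $p^*$. In~\cite[\S6 and \S7]{PS} these traces are shown to be $C\mapsto L(f_C)$ and $C\mapsto i_CR(f_C)$. Those two computations use only the hypotheses on the fibers.
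\end{proof}

In either case $H_0(\Lambda;N)=\bigoplus_CH_0(\Lambda_C;N)$, so $R_u$ is a finite sum of components $R_{u,C}$. The \emph{contribution} of $C$ to $L(f)$ or $R(f)$ is the image of $R_{u,C}$.

\section{Regular classes}\label{sec:regular}

From now on $k=\Q$. The group of maps $N\to\Q$ over $\Lambda_C$ is the linear dual of $H_0(\Lambda_C;N)$. Therefore $u_*(C)\ne0$ if and only if $u$ has a retraction over $\Lambda_C$, and $C$ is regular if and only if this happens for some pair $(N,u)$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $C$ be regular. Choose a pair $(N,u)$ with a retraction $\rho$ over $\Lambda_C$, and put
\[\ind_C(\fb)=\rho_*R_{u,C}\in H_0(\Lambda_C;\Q)=\Q.\]
For any other pair $(N',u')$, Lemma~\ref{lem:compatible} gives
\[(u\otimes1)_*R_{u',C}=R_{u\otimes u',C}=(1\otimes u')_*R_{u,C}.\]
Applying $\rho\otimes1$, we obtain
\[R_{u',C}=\ind_C(\fb)\cdot u'_*(C).\]
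Since $u'_*(C)\neq0$ for some $u'$, the index does not depend on the choices. Now let $u'$ be either of the maps used in \S\ref{sec:LR}. There we saw that $u'_*(C)$ is sent to $L(f_C)$ or to $i_CR(f_C)$, which gives the stated contributions. If $C$ is singular, then $u'_*(C)=0$, so $L(f_C)$ and $i_CR(f_C)$ vanish.
\end{proof}

For the rest of the paper we make the following \emph{standing assumption}: $B$ is connected, and we are given $p\colon E\to B$ with $E$ nonempty and $M=p_!\Q_E$ bidualizable. This is all that the proofs of Theorems~\ref{thm:bounded} and~\ref{thm:type} use of (L). Form the cofiber sequence
\[M\to\Q_B\xrightarrow{\ \xi\ }Y.\]
The stalks of $Y$ have finite-dimensional homology, concentrated in degrees $\ge1$. Let $M_n$ be the fiber of $\xi^{\otimes n}\colon\Q_B\to Y^{\otimes n}$. The cofiber sequences $M_n\to M_{n+1}\to M\otimes Y^{\otimes n}$ show that every $M_n$ is bidualizable.

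\begin{lem}\label{lem:nilpotent}
A class $C$ is regular if and only if $\xi^{\otimes n}$ vanishes over $\Lambda_C$ for some $n$.
\end{lem}
\begin{proof}
If $\xi^{\otimes n}$ vanishes there, then $M_n\to\Q_B$ has a section over $\Lambda_C$, so its dual has a retraction. Conversely, let $u\colon\Q_B\to N$ have a retraction over $\Lambda_C$. Since $N^\vee$ is compact and $Y^{\otimes n}$ has homology in degrees $\ge n$, we have $[N^\vee,Y^{\otimes n}]=0$ for large $n$. Thus $\xi^{\otimes n}\circ u^\vee=0$, and $u^\vee$ has a section over $\Lambda_C$.
\end{proof}

\section{Chains with bounded steps}\label{sec:steps}

This section supplies the control on $\pi_1(B)$. Let $\pi$ be a group with a finite symmetric generating set $S\ni1$ and left-invariant word metric $d$. Let $P$ be the standard free $\Q\pi$-resolution of $\Q$, so that $P_n$ has the $\Q$-basis $\pi^{n+1}$. We call $(v_0,\dots,v_n)$ an \emph{$S$-path of length $n$} if $v_{i-1}^{-1}v_i\in S$ for all $i$.

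\begin{prop}\label{prop:sparse}
There are an integer $m\ge1$ and an equivariant, augmentation-preserving chain map $\theta\colon P\to P$ that vanishes on all $S$-paths of length $m$.
\end{prop}

The reason this is true was found in~\cite[\S3]{OAI}. In suitable coordinates an $S$-path of length $m$ has volume $1/m!$ and distance functions on it have gradient at most $\sqrt m$, while only exponentially many $S$-paths lie nearby. That paper exploits this with nearly minimal separating sets. We use instead the exponentially shifted distances of Miller, Peng and Xu~\cite{MPX}, together with the following case of Bernshteyn's measurable local lemma for Bernoulli shifts.

\begin{thm}[\cite{Bernshteyn}]\label{thm:LLL}
Let $\pi$ be a countably infinite group, and give $[0,m]^\pi$ the product of copies of one probability measure. Suppose given a $\pi$-invariant family of Borel events, each determined by a specified finite set of coordinates. Suppose that each event has probability at most $q$ and shares a coordinate with at most $\Delta$ events, itself included. If $eq\Delta<1$, then there is a $\pi$-invariant probability measure on $[0,m]^\pi$ under which almost surely none of the events occurs.
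\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
If $\pi$ is finite, send each vertex to the average of all vertices and each higher simplex to zero. So assume that $\pi$ is infinite, and put $D=|S|$ and $\lambda=14\log D$.

\emph{Step 1: the events.} Fix $m$ and a labelling $\omega\in[0,m]^\pi$. For $o\in\pi$ and a finitely supported probability measure $t$ on $\pi$, put
\[\delta_o(t)=\sum_vt(v)\,d(v,o),\qquad g_o(t)=\omega_o-\delta_o(t).\]
A tuple $(v_0,\dots,v_n)$ maps the standard simplex $\Delta^n$ to the space of such measures, so the $g_o$ become affine functions on $\Delta^n$, compatibly with faces. For $0\le\epsilon\le1$, say that $o$ is \emph{$\epsilon$-active} at $t$ if $g_o(t)\ge g_{o'}(t)-\epsilon$ for all $o'$.

Let $\sigma=(v_0,\dots,v_m)$ be an $S$-path. On $\sigma$ we have $g_{v_0}\ge-m$ and $g_o\le2m-d(v_0,o)$. So all $\epsilon$-active elements lie in the ball $O$ of radius $4m$ about $v_0$, which has at most $D^{4m}$ elements. Let $A_\sigma(\epsilon)$ be the closed set of labellings for which at least $m+1$ elements are $\epsilon$-active at some one point of $\sigma$. It is determined by the labels in $O$, so it shares a coordinate with at most $D^{8m}\cdot D^m$ such events.

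\emph{Step 2: their probability.} Let $\omega_o$ be the minimum of $m$ and an exponential random variable of rate $\lambda$, independently for all $o$. We claim that
\begin{equation}\label{eq:prob}
\mathbb P(A_\sigma(0))\le D^{4m}e^{-\lambda m}+\frac{\lambda^m(m+1)^{(m+1)/2}}{m!}.
\end{equation}
The first term bounds the probability that some label in $O$ is truncated. It remains to bound the probability that $m+1$ of the functions $g_o$, for $o\in O$, tie for the maximum somewhere, when the labels are untruncated. Let $\rho$ be their density.

On $\Delta^m$ use the coordinates $x_i=t_i+\dots+t_m$ for $1\le i\le m$, where the $t_i$ are barycentric. Then $\Delta^m$ has volume $1/m!$, and
\[\delta_o(x)=d(v_0,o)+\sum_ix_i\bigl(d(v_i,o)-d(v_{i-1},o)\bigr)\]
has all its slopes in $[-1,1]$. Fix $o_0\in O$ and an $m$-element set $J\subset O\setminus\{o_0\}$, and put $J_0=J\cup\{o_0\}$. By Hadamard's inequality, the affine map $(y,x)\mapsto(y+\delta_o(x))_{o\in J_0}$ has determinant at most $(m+1)^{(m+1)/2}$ in absolute value. The elements of $J_0$ tie for the maximum only if their labels form the image of a point $(y,x)$ with $g_o(x)\le y$ for all $o\in O\setminus J_0$. By independence and change of variables, this has probability at most
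\[(m+1)^{(m+1)/2}\int_{\Delta^m}\int_{\mathbb R}\ \prod_{o\in J_0}\rho(y+\delta_o(x))\prod_{o\in O\setminus J_0}\mathbb P(g_o(x)\le y)\,dy\,dx.\]
The factor for $o_0$ is the density of $g_{o_0}(x)$ at $y$. For $o\in J$ we have $\rho(y+\delta_o(x))\le\lambda\,\mathbb P(g_o(x)>y)$. So the inner integral is at most
\[\lambda^m\,\mathbb P\bigl(J=\{o\in O:g_o(x)>g_{o_0}(x)\}\bigr).\]
For fixed $x$ these events are disjoint, up to null sets, as $(o_0,J)$ varies. Summing over $(o_0,J)$ proves~\eqref{eq:prob}.

By Stirling's formula and the choice of $\lambda$, the right side of~\eqref{eq:prob} is less than $(eD^{9m})^{-1}$ for large $m$. Fix such an $m$. By compactness, $A_\sigma(\epsilon)$ decreases to $A_\sigma(0)$ as $\epsilon\to0$. There are only finitely many orbits of $S$-paths of length $m$, so for some $\epsilon>0$ the events $A_\sigma(\epsilon)$ satisfy the hypothesis of Theorem~\ref{thm:LLL}. Let $\mu$ be the resulting invariant measure.

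\emph{Step 3: the chain map.} Choose a smooth $\chi\colon\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-\epsilon]$ and to $1$ on $[0,\infty)$. Let $(\phi_o)$ be the partition of unity obtained by normalizing the functions $\prod_{o'}\chi(g_o-g_{o'})$, whose sum is at least $1$. On each simplex only finitely many $o$ and $o'$ matter, and these lie in a finite set independent of $\omega$. Define
\[\theta_\omega(v_0,\dots,v_n)=\sum_{o_0,\dots,o_n}\Bigl(\int_{\Delta^n}\phi_{o_0}\,d\phi_{o_1}\wedge\dots\wedge d\phi_{o_n}\Bigr)(o_0,\dots,o_n).\]
In the boundary of this chain, the terms omitting $o_i$ with $i\ge1$ sum to zero because $\sum_od\phi_o=0$. The terms omitting $o_0$ give $\theta_\omega(\partial(v_0,\dots,v_n))$, by $\sum_o\phi_o=1$ and Stokes' theorem. Thus $\theta_\omega\colon P\to P\otimes\mathbb R$ is a chain map, and it preserves the augmentation.

Suppose that $\omega\notin A_\sigma(\epsilon)$. Near each point of $\sigma$ at most $m$ of the $\phi_o$ are nonzero. Their differentials sum to zero, so every $m$-fold wedge of them vanishes, and $\theta_\omega(\sigma)=0$. The coefficients of $\theta_\omega$ are continuous in $\omega$, so we can form $\int\theta_\omega\,d\mu$. This is an equivariant chain map that vanishes on all $S$-paths of length $m$. To obtain $\theta$, apply a $\Q$-linear retraction $\mathbb R\to\Q$ to its coefficients.
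\end{proof}

Call a nonnegatively graded complex of free $\Q\pi$-modules \textbf{controlled} if it has a basis for which the matrix entries of all its differentials are supported in a single finite subset of $\pi$.

\begin{prop}\label{prop:controlled}
If $\pi$ is finitely generated and $K$ is a direct summand of a controlled complex, then every equivariant chain map $K\to\Q$ factors through a bounded complex of free $\Q\pi$-modules.
\end{prop}
\begin{proof}
Extending by zero, we may assume that $K$ is controlled. Choose $S$ to contain the supports of the matrix entries. We lift the given map $\kappa$ to an equivariant chain map $\psi\colon K\to P$ by induction. For a basis element $e$ of degree $0$ put $\psi(e)=\kappa(e)\cdot(1)$. In higher degrees, obtain $\psi(e)$ from $\psi(\partial e)$ by prefixing the vertex $1$ to every tuple. Inductively, $\psi(e)$ is a combination of $S$-paths starting at $1$. So $\theta\psi$ vanishes in degree $m$. Replacing it by zero in all degrees $\ge m$ gives a chain map $K\to P_{<m}$ that lifts $\kappa$.
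\end{proof}

\section{Bases with bounded homology}\label{sec:bounded}

Put $\pi=\pi_1(B)$, and let $c\colon B\to B\pi$ classify $\Bt$. We identify $\D(B\pi)$ with the derived category of $\Q\pi$. For $q\colon X\to B$ write
\[M_X=q_!\Q_X,\qquad\Ct(X)=c_!M_X=C_*(X\times_B\Bt;\Q).\]
If $M_X$ is compact, then $\Ct(X)$ is perfect, that is, equivalent to a bounded complex of finitely generated projective modules. We want to prove that $M_B=\Q_B$ is compact. The plan is to build a tower over $B$ whose top stage has compact $M_X$, and then to descend one stage at a time. We begin with a test for compactness.

\begin{lem}\label{lem:test}
Suppose that $M_X$ is fiberwise dualizable, that $\Ct(X)$ has bounded homology, and that the augmentation $\Ct(X)\to\Q$ factors through a bounded complex $K$ of free modules. Then $M_X$ is compact.
\end{lem}
\begin{proof}
The diagonal of $X$ factors the identity of $\Ct=\Ct(X)$ as
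\[\Ct\to\Ct\otimes\Ct\to K\otimes\Ct\to\Ct.\]
After truncating $\Ct$, the complex $K\otimes\Ct$ is bounded and free. So there is an $n_0$ with
\[[M_X,c^*\mathcal L[i]]=[\Ct,\mathcal L[i]]=0\]
for all $\Q\pi$-modules $\mathcal L$ and all $i>n_0$. For $n>n_0$, the object $M_X\otimes Y^{\otimes n}$ has a finite Postnikov filtration with layers of this form. Hence $1_{M_X}\otimes\xi^{\otimes n}=0$, and $M_X$ is a retract of the compact object $M_X\otimes M_n$.
\end{proof}

Call a fibration $X'\to X$ of spaces over $B$ an \emph{odd step} if its fiber is $K(V,j)$, where $j$ is odd and $V$ is a finite-dimensional rational representation of $\pi$, and it is classified by an element of the twisted cohomology group $H^{j+1}(X;V)$. The fiber then has finite-dimensional rational homology, namely the exterior algebra on $V$.

\begin{lem}\label{lem:tower}
There is a finite tower of odd steps $X_r\to\dots\to X_0=B$ with $M_{X_r}$ compact. Moreover, $\pi$ is finitely generated.
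\end{lem}
\begin{proof}
Let $H=H^{\mathrm{ev}}\oplus H^{\mathrm{odd}}$ be the homology of a stalk of $M$. Let $G=\Aut(H)$ be the space of self-equivalences of $H$ as a complex, so that $M$ is classified by a map $B\to BG$. We have $\pi_0G=\prod_i\mathrm{GL}(H_i)$, and $\pi_jG=\bigoplus_i\mathrm{Hom}(H_i,H_{i+j})$ for $j>0$.

Put $G'=\Aut(H^{\mathrm{ev}})\times\Aut(H^{\mathrm{odd}})$. Then $\pi_jG'\to\pi_jG$ is bijective for even $j$, and $\pi_jG'=0$ for odd $j$. So the fiber of $BG'\to BG$ is connected, and its homotopy groups are the groups $\pi_jG$ with $j$ odd. These are finite-dimensional, and almost all are zero. All stages of the Moore--Postnikov tower of $BG'\to BG$ have fundamental group $\pi_0G$. Pulling this tower back to $B$ therefore gives a finite tower of odd steps. Each $M_{X_i}$ is fiberwise dualizable, by the Serre spectral sequence.

Let $q\colon X_r\to B$ be the top stage. By construction $q^*M$ has a summand $M'$ with stalk $H^{\mathrm{ev}}$, and $H^{\mathrm{ev}}\ne0$ because $E$ is nonempty. The composite $\Q\to M'\otimes M'^\vee\to\Q$ is multiplication by $\dim H^{\mathrm{ev}}$. So $\Q_{X_r}$ is a retract of $q^*(M\otimes M^\vee)$. By the projection formula, $M_{X_r}$ is a retract of $M_{X_r}\otimes M\otimes M^\vee$, which is compact.

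Finally, $\Ct(X_r)$ is perfect and its lowest homology group is the trivial module $\Q$. That module is therefore finitely presented, so $\pi$ is finitely generated.
\end{proof}

\begin{lem}\label{lem:descent}
If $X'\to X$ is an odd step and $\Ct(X')$ is perfect, then $\Ct(X)$ is equivalent to a direct summand of a controlled complex.
\end{lem}
\begin{proof}
Let $\mathcal V$ be the simplicial $\Q\pi$-module with normalized complex $V[j]$. Over $\Bt$ the odd step is a $\pi$-equivariant principal $\mathcal V$-bundle. So the dg algebra $\mathcal R=C_*(\mathcal V;\Q)$ acts on $\Ct(X')$, and equivariantly
\[\Ct(X)\simeq\Q\otimes^{L}_{\mathcal R}\Ct(X').\]

We first replace $\mathcal R$ by the finite-dimensional exterior algebra $\mathcal E=\Sym(V[j])$. Let $\mathcal R'$ be the normalized complex of the simplicial algebra $\Sym(\mathcal V)/\Sym^{>\dim V}(\mathcal V)$. There are equivariant maps of augmented dg algebras
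\[\mathcal R\longrightarrow\mathcal R'\longleftarrow\mathcal E,\]
given by $v\mapsto\exp(v)$ and by the shuffle product. The second is a quasi-isomorphism by the Eilenberg--Zilber theorem, since we are in characteristic zero. The first is an isomorphism on $H_j$, and the homology of each side is the exterior algebra on $H_j$, so it too is a quasi-isomorphism. Thus $\Ct(X)$ is the bar complex of an equivariant dg $\mathcal E$-module equivalent to $\Ct(X')$. We may take this module to be nonnegatively graded and projective over $\Q\pi$.

By hypothesis the module is then equivariantly homotopy equivalent to a complex $K$ of finitely generated projective modules, in degrees $0$ to $n$ say. Homotopy transfer gives $K$ the structure of an $A_\infty$-module, with equivariant operations
\[m_l\colon\mathcal E_{>0}^{\otimes l}\otimes K\to K\qquad(l\ge0)\]
of degree $l-1$. Its bar complex $\bigoplus_l(\mathcal E_{>0}[1])^{\otimes l}\otimes K$ is equivariantly equivalent to $\Ct(X)$. For degree reasons, $m_l=0$ when $l>n$. Add to $K$ a summand on which all the $m_l$ vanish, so that $K$ becomes free on a finite basis $(e_i)$. This adds a direct summand to the bar complex.

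Only finitely many elements of $\pi$ occur in the values $m_l(w\otimes e_i)$, since the finitely many relevant spaces $\mathcal E_{>0}^{\otimes l}$ are finite-dimensional. Let $S$ consist of these elements and $1$. The bar complex is free on the elements $w\otimes e_i$, where $w$ runs through a $\Q$-basis of the tensor coalgebra. Its differential multiplies adjacent factors of $w$ or applies some $m_l$. So it takes $w\otimes e_i$ to a sum of terms
\[w'\otimes se_{i'}=s\cdot(s^{-1}w'\otimes e_{i'})\]
with $s\in S$. Hence the bar complex is controlled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Assume (1), and take the tower of Lemma~\ref{lem:tower}. By the Serre spectral sequence over $\Bt$, every $\Ct(X_i)$ has bounded homology. Suppose that $M_{X_i}$ is compact, with $i\ge1$. By Lemma~\ref{lem:descent} and Proposition~\ref{prop:controlled}, the augmentation of $\Ct(X_{i-1})$ factors through a bounded free complex. By Lemma~\ref{lem:test}, $M_{X_{i-1}}$ is compact. Descending from $i=r$ proves (2).

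Conversely, (2) implies that $\Ct(B)$ is perfect, which gives (1). It also implies (3), by using the pair $(\Q_B,1)$, and (3) implies (4). Finally, assume (4), so that some $u\colon\Q_B\to N$ has a retraction over the component of the constant loops. Restricting to the constant loops exhibits $\Q_B$ as a retract of $N$, which gives (2).
\end{proof}

\section{Bases of finite type}\label{sec:type}

In this section we also assume that $\pi_n(B)\otimes\Q$ is finite-dimensional for each $n\ge2$. Then $E\times_B\Bt$ has finite-dimensional rational homology in each degree. Its homology is bounded because $\Ct(E)$ is perfect, so it is finite-dimensional in total.

Fix a class $C$ with its lift $\ft$, and put $\Lambda'=\Lambda^{\ft}\Bt$. The projection $\Lambda'\to\Lambda_C$ is a regular covering, whose group $\Gamma\subset\pi$ consists of the deck transformations that commute with $\ft$. We first show that regularity can be tested on this covering.

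\begin{lem}\label{lem:cover}
The class $C$ is regular if and only if $\xi^{\otimes n}$ vanishes over $\Lambda'$ for some $n$.
\end{lem}
\begin{proof}
One direction follows from Lemma~\ref{lem:nilpotent}. For the other, we have just seen that $\Ct(E)$ is bidualizable over $B\pi$, so $E\to B\pi$ satisfies the standing assumption. By Theorem~\ref{thm:bounded} for $B\pi$, the group $\pi$ has finite rational cohomological dimension, say less than $l$. The same bound holds for $\Gamma$.

Let $I\subset\Q\Gamma$ be the augmentation ideal, and let $\beta\colon\Q\to I[1]$ be the cofiber of $\Q\Gamma\to\Q$, regarded as a map of local systems on $\Lambda_C$. If $\xi^{\otimes n}$ vanishes over $\Lambda'$, then by adjunction it factors through $\beta$ over $\Lambda_C$. So $\xi^{\otimes nl}$ factors through $\beta^{\otimes l}$, which comes from $H^l(\Gamma;I^{\otimes l})=0$. Now apply Lemma~\ref{lem:nilpotent}.
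\end{proof}

Next we detect nilpotence by maps to graded fields. This is an elementary relative of the nilpotence theorem of~\cite{Mathew}.

\begin{lem}\label{lem:point}
Let $T$ be a $\Z$-graded commutative dg algebra over $\Q$, and let $x$ be a cocycle of degree $0$ whose class is not nilpotent. Then there is a map of dg algebras $a\colon T\to(\K[t^{\pm1}],0)$, for some field $\K$, with $a(x)\ne0$.
\end{lem}
\begin{proof}
Let $J$ be the ideal generated by the elements of odd degree and their differentials. By the Leibniz rule, each element of $J$ has the form $dy+z$, with $z$ in the ideal generated by the odd elements. Such a $z$ is nilpotent. If $x^n=dy+z$, then $z$ is a cocycle and $[x]^n=[z]$ is nilpotent, contrary to hypothesis. So $x$ is not nilpotent in the evenly graded commutative ring $T/J$. Choose a ring map $\alpha$ from $T/J$ to a field with $\alpha(x)\ne0$. Put $a(y)=\alpha(y)t^{|y|/2}$ for $y$ of even degree, and $a(y)=0$ for $y$ of odd degree.
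\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
We use standard facts about Sullivan models from~\cite{FHT}. Write $\A=(\Sym U,d)$, with cohomological grading. The space $\Lambda'$ is the homotopy pullback of the diagonal of $\Bt$ along the graph of $\ft$. Since $\Bt$ is simply connected and of finite rational type, $\Lambda'\to\Bt$ is modelled by
\[\A\to\A'=\A\otimes_{\A\otimes\A}\A^I,\]
where $\A^I$ is Sullivan's cylinder and $\A\otimes\A\to\A$ is $(1,\varphi)$. In particular, a cocharacter $a$ extends to $\A'$ if and only if $a\varphi$ is homotopic to $a$.

Every fiberwise dualizable local system on $\Bt$ is built from finitely many shifts of $\Q$. So taking derived global sections over $\Bt$ carries tensor products of such systems to tensor products over $\A$, and carries restriction to $\Lambda'$ to extension of scalars to $\A'$. The sections of $Y$ have a semifree model $\mathcal Y=\A\otimes Y_0$, where $Y_0$ is finite-dimensional and lies in negative cohomological degrees. Thus $\xi$ is represented by a cocycle $x\in\A^{>0}\otimes Y_0$ of degree $0$. By Lemma~\ref{lem:cover}, $C$ is singular if and only if no $x^{\otimes n}$ is a coboundary in $\A'\otimes_\A\mathcal Y^{\otimes_\A n}$.

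Suppose that $C$ is singular. Since $x^{\otimes n}$ is symmetric and we are in characteristic zero, the class of $x$ is not nilpotent in $T=\A'\otimes_\A\Sym_\A(\mathcal Y)$. Lemma~\ref{lem:point} gives $a\colon T\to\K[t^{\pm1}]$ with $a(x)\ne0$. Its restriction to $\A$ is a cocharacter that extends to $\A'$. It is nontrivial because $x\in\A^{>0}\otimes Y_0$.

Conversely, let $a$ be a nontrivial cocharacter that extends to $\A'$, and use it to make $\mathbb L=\K[t^{\pm1}]$ an $\A'$-algebra. We claim that $\mathbb L\otimes^L_\A\Q=0$. Resolve $\Q$ by the acyclic closure $\A\otimes\Sym\overline U$. For $w\in U$, the element $d\overline w-w$ lies in the ideal generated by the elements of $U$ of lower degree than $w$. If $w$ has least degree among the generators with $a(w)\neq0$, then $d\overline w=a(w)$ is a unit in $\mathbb L\otimes\Sym\overline U$. This proves the claim.

The sections of $M^\vee$ over $\Bt$ are the cochains of $E\times_B\Bt$. They have finite-dimensional cohomology, so as an $\A$-module they are built from finitely many shifts of $\Q$. By the claim, $M^\vee$ vanishes after extension of scalars to $\mathbb L$, and so does its dual $M$. Hence $\xi$ becomes an equivalence over $\mathbb L$. None of its powers can then vanish over $\A'$, so $C$ is singular.

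It remains to prove the assertion about eigenvalues. Let $a$ be nontrivial, and let $H\colon\A\to\K[t]\otimes\Q[s,ds]$ be a homotopy from $a$ to $a\varphi$. Let $2n$ be the least degree with $a(U^{2n})\neq0$. We show by induction on $j\le n$ that $H(w)=a(w)$ for $w\in U^{2j}$. Each monomial of $dw$ contains either an even generator of lower degree, which $H$ kills by induction, or at least three odd generators, each of which $H$ sends to a multiple of $ds$. So $dH(w)=0$, and $H(w)$ does not depend on $s$. It follows that $a\varphi=a$ on $U^{2n}$. Since $a$ kills the decomposables of degree $2n$, its restriction to $U^{2n}$ is a nonzero element of
\[\mathrm{Hom}(U^{2n},\K)=\pi_{2n}(\Bt)\otimes\K\]
that is fixed by $\ft$.
\end{proof}

\section{Conclusions and future work}

The factorization of fixed point invariants needs no finiteness of the base. What finiteness provides is that the trace of the base can be written as a sum of numerical indices. Rationally, by Theorem~\ref{thm:bounded}, the only obstruction to this is unbounded homology of the universal cover.

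Two questions are left open. If $\Bt$ has neither bounded rational homology nor finite rational type, Theorems~\ref{thm:main}, \ref{thm:index} and~\ref{thm:bounded} still apply, but we have no criterion on $\Bt$ for an individual class to be singular. In particular, we do not know whether Lemma~\ref{lem:cover} holds in that generality. It would also be useful to have explicit formulas for the contributions of singular classes, which are determined by Theorem~\ref{thm:main} and can be nonzero by Example~\ref{eg:cp}.

\end{document}
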